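\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\W}{{\cal W}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
\bf The undecidability of Laurent positivity \rm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\small

\noindent
{\sc Abstract}: This article shows that the positivity which so often
accompanies the Laurent phenomenon obeys no general rule.
We consider periodic sequences of exchanges $x \mapsto P/x$,
like those that generate frieze patterns and Markoff numbers,
in which each $P$ is a monomial or a sum of two monomials.
Even when there are only 60 variables, and all the resulting
rational functions are known in advance to be Laurent polynomials,
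no algorithm can decide whether their coefficients are all non-negative.
It follows that no checkable system of combinatorial models
can account for every instance of positivity.
The proof simulates a counter machine by a tropical recurrence
in which all feedback is non-negative.

\normalsize

\section{Introduction} \label{sec-intro}

Many recurrences that call for a division at every step
produce nothing but Laurent polynomials in their initial values,
that is, polynomials divided by monomials.
Fomin and Zelevinsky~\cite{FZ} established this ``Laurent phenomenon''
for a wide range of recurrences, and conjectured that
in all of their examples the coefficients are non-negative.
Propp~\cite{P} gave proofs of positivity
for frieze patterns and for the polynomial analogues of Markoff numbers,
in which the coefficients count perfect matchings,
and he asked for similar models in other cases.
He also pointed out why a proof is needed at all.
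These recurrences never subtract, but the identity
\begin{equation} \label{eq-cubes}
(x^3+y^3)/(x+y) = x^2-xy+y^2
\end{equation}
shows that the cancellation which removes a denominator
can introduce a minus sign.

Positivity has since been proved for skew-symmetric cluster algebras
by Lee and Schiffler~\cite{LS},
for cluster algebras of geometric type
by Gross, Hacking, Keel, and Kontsevich~\cite{GHKK},
and for generalized cluster algebras by Burcroff, Lee, and Mou~\cite{BLM}.
Meanwhile the supply of Laurent recurrences has grown
far beyond cluster algebras (see~\cite{ACH}, \cite{Ho}, and~\cite{LP}).
It is natural to hope for a principle that covers them all:
a test that tells us when cancellations like~(\ref{eq-cubes}) occur,
or a construction that supplies a combinatorial model whenever they do not.

We will see that there is no such principle.
From any counter machine one can build a periodic sequence
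of monomial and binomial exchange relations in 60 variables
that always has the Laurent property,
and that has the positivity property
if and only if the machine runs forever (Theorem~\ref{thm-main}).
So positivity is undecidable,
and knowing that the Laurent phenomenon holds does not help.
The same is true for the iterates of a single birational map
given by Laurent polynomials with positive coefficients
(Theorem~\ref{thm-map}), which is the setting of the opening of~\cite{P}.

Section~\ref{sec-cycles} gives the definitions and states the result.
In section~\ref{sec-machines} a computation is recorded
as an increasing sequence of times, following Conway~\cite{Co}.
Section~\ref{sec-tropical}, the heart of the article,
constructs a tropical (piecewise-linear) recurrence
that vanishes at exactly those times.
It is well known that piecewise-linear maps can compute
(see~\cite{KCG} and~\cite{BGM}), but that is not enough here.
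When a tropical recurrence is turned into a rational one,
negative feedback becomes division by a polynomial,
and the Laurent property is lost.
The new point is that the computation can be done
with non-negative feedback only.

In section~\ref{sec-rational} the tropical recurrence is made rational,
and in section~\ref{sec-lift} it is put into the form of exchange relations.
Two ideas in the latter section are borrowed.
Passing to numerators and denominators to obtain a Laurent system
is the ``Laurentification'' of Hamad and van der Kamp~\cite{HK}
(compare also~\cite{Ho}), here in a particularly simple form,
and clearing a scratch variable by undoing the steps that filled it
goes back to Bennett~\cite{Be}.
The only outside result used in the proof
is the unsolvability of the halting problem for counter machines.

Section~\ref{sec-further} describes the limits of the construction
and the questions it leaves open.

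\section{Exchange cycles and positivity} \label{sec-cycles}

Fix a finite list of variables.
An {\it exchange\/} replaces the current value of one variable $x$ by $P/x$,
where $P$ is a polynomial in the current values of the other variables.
An {\it exchange cycle\/} is a finite list of exchanges,
to be performed in order, over and over again.
We start from independent indeterminates,
and we call the rational functions that appear along the way
the {\it terms\/} of the cycle.
(In the language of~\cite{FZ}, this is
a periodic generalized exchange pattern on a path.)
The cycle is {\it binomial\/} if each $P$
is a monomial or a sum of two monomials.
It is {\it Laurent\/} if all its terms are Laurent polynomials
with integer coefficients, and it is {\it positive\/}
if moreover none of these coefficients is negative.
We also call a single Laurent polynomial positive
if it is non-zero and its coefficients are non-negative integers.

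For instance, the cycle
$$y \mapsto (xz+1)/y, \qquad x \mapsto (y+1)/x, \qquad z \mapsto (y+1)/z$$
generates a five-rowed frieze pattern, and the cycle
$$x \mapsto (y^2+z^2)/x, \qquad y \mapsto (x^2+z^2)/y, \qquad
z \mapsto (x^2+y^2)/z$$
follows the branch $2,5,29,433,\dots$ of the Markoff tree.
Both are positive~\cite{P}.

For an example of the other kind, take variables $\tau,r,z$ and perform
\begin{equation} \label{eq-example}
r \mapsto (1+\tau)/r, \qquad z \mapsto r/z, \qquad z \mapsto (1+\tau^3)/z,
\end{equation}
followed by the same three exchanges in reverse order.
An exchange is its own inverse, so this brings us back to where we began.
Every term is a Laurent polynomial, but the third is $rz(1-\tau+\tau^2)$.
Our plan is to make this accident happen
at the moment when a given machine halts.

\begin{theorem} \label{thm-main}
There is an algorithm that converts any two-counter machine
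into a binomial exchange cycle in 60 variables such that

(1) the cycle is Laurent, whatever the machine does, and

(2) the cycle is positive if and only if the machine never halts.
\end{theorem}

The proof occupies the next four sections.
To state its consequences, let us say that a {\it certificate system\/}
assigns finite certificates to some exchange cycles,
in such a way that an algorithm can check
whether a proposed certificate is valid,
and only positive cycles have valid certificates.
For example, a certificate might consist of a family of weighted graphs
together with a proof, from some fixed recursive set of true axioms,
that their matchings give the terms of the cycle.

\begin{corollary} \label{cor-main}
Among Laurent binomial exchange cycles in 60 variables,

(1) no algorithm decides which are positive;

(2) for those that are not positive, no computable function of the cycle
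bounds the position of the first term with a negative coefficient; and

(3) every certificate system misses some positive cycle.
\end{corollary}

\begin{proof}
Claim (1) holds because halting is undecidable.
A bound as in (2) would decide positivity,
since any finite number of terms can be computed.
A system contradicting (3) would decide it too:
search simultaneously for a certificate and for a negative coefficient.
\end{proof}

\section{Counter machines and event times} \label{sec-machines}

A {\it two-counter machine\/} has states $0,1,\dots,q-1$
and two counters holding non-negative integers.
One state $h \neq 0$ is the halting state.
Every other state carries an instruction of one of two types.
The first type adds 1 to a specified counter and moves to a specified state.
The second type tests a specified counter:
if the counter is positive the machine subtracts 1 from it
and moves to one specified state,
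and otherwise it moves to a second specified state.
It is undecidable whether such a machine,
started in state 0 with both counters zero,
ever reaches state $h$ (Minsky~\cite{Mi}, Chapter 14).

Following Conway~\cite{Co}, we encode a configuration by a single integer.
Write an integer $t \geq q$ as $t = qX+k$ with $X \geq 1$ and $0 \leq k < q$.
Regard $k$ as the state, and the exponents of 2 and 3 in $X$ as the counters.
One step of the machine changes $k$ to some $k'$
and multiplies $X$ by $2$, $3$, $\frac12$, $\frac13$, or $1$.
(In state $h$ we take $k'=h$ and use the multiplier 1.)
Let $\kappa$ be 7 times this multiplier, so that
$$\kappa \in \{14,\ 21,\ \tfrac72,\ \tfrac73,\ 7\},$$
and put
$$g(t) = q \kappa X + k' = \kappa (t-k) + k'.$$
The extra factor of 7 has no effect on the counters,
but it makes $g$ move forward: since $qX \leq t < 2qX$, we have
\begin{equation} \label{eq-g}
t < g(t) \leq 22t.
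\end{equation}
Note that $k$, $k'$, and $\kappa$ depend only on $t$ modulo $p = 6q$.

We think of $t$ as time, and we call
$$s_0 = q, \qquad s_1 = g(s_0), \qquad s_2 = g(s_1), \qquad \dots$$
the {\it event times}.
The machine halts if and only if some event time is congruent to $h$ mod $q$.

\section{A tropical recurrence with non-negative feedback} \label{sec-tropical}

Here is the idea in its simplest form.
Fix a small $\rho > 0$.
If the next event is due at time $s$, the quantity
$$(\rho^s-\rho^t)^2 = \rho^{2s} - 2\rho^s \rho^t + \rho^{2t}$$
serves as an alarm clock: it is positive until $t=s$, when it vanishes.
To reset the clock from $s$ to a later time $s'$,
we must subtract from its value at each later time $t = s+n$ the amount
$$(\rho^{2s}-\rho^{2s'}) - 2(\rho^{2s}-\rho^{s+s'})\rho^n.$$
This is a {\it positive\/} combination of the sequences $1$ and $1-2\rho^n$,
both of which are {\it positive\/} for $n \geq 1$.
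So the clock can be reset by signals that only ever lower it,
and that therefore only ever encourage later signals.

Because exchanges are invertible and exponents are integers,
we need a version of this in which $\rho$ is an algebraic unit
and no signal depends on its own immediate effect.
Let $\eta = 3+2\sqrt2$, and define integers $C(n)$ and $S(n)$ by
$$\eta^n = C(n) + S(n)\sqrt2 \qquad (n \in \Z).$$
Thus $C(n) = (\eta^n+\eta^{-n})/2$ and $S(n) = (\eta^n-\eta^{-n})/\sqrt8$,
both are increasing for $n \geq 0$, and
\begin{equation} \label{eq-add}
\begin{array}{l}
C(m+n) = C(m)C(n) + 2S(m)S(n), \\
S(m+n) = S(m)C(n) + C(m)S(n).
\end{array}
\end{equation}
Our alarm clock, set for time $s$, is
$$\sigma_s(t) = C(46t-2s) - 2C(45t-s) + C(44t)
= 2\,C(45t-s)\,\bigl(C(s-t)-1\bigr).$$
Throughout this section we write $L = \eta^{44t}$.
We have $2C(45t-s) \geq \eta^{45t-s}$, and for $d \geq 1$ we have
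$C(d)-1 = \eta^d(1-\eta^{-d})^2/2 \geq \eta^d/3$. Hence
\begin{equation} \label{eq-clock}
\sigma_s(s) = 0, \qquad \sigma_s(t) \geq L/3 \quad \mbox{for $t<s$}.
\end{equation}

There will be five signals.
Their effects on the clock, $n$ steps after they are sent, are
$$
\begin{array}{lll}
k_1(n) = C(46n)-C(45n), & \quad & k_4(n) = C(46n), \\
k_2(n) = S(46n),        &       & k_5(n) = C(46n)-4C(45n). \\
k_3(n) = S(46n)-4S(45n), & &
\end{array}
$$
For $m \geq 1$ we have $C(m+1) = 3C(m)+4S(m) \geq 5C(m)$
and $S(m+1) = 3S(m)+2C(m) \geq 5S(m)$. It follows that
\begin{equation} \label{eq-kpos}
k_j(n) \geq 2 \qquad (1 \leq j \leq 5,\ n \geq 1).
\end{equation}
We also note that
\begin{equation} \label{eq-krel}
k_1(0)=k_2(0)=k_3(0)=0, \qquad 4k_1 = 3k_4+k_5.
\end{equation}

Next we work out how strong the signals must be
to reset the clock from $t$ to $t' = g(t)$. For $t \geq q$ put
$$
\begin{array}{ll}
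\alpha_0 = C(44t)-C(46t-2t'), \quad & \beta_0 = C(44t)-C(45t-t'), \\
\alpha_1 = S(44t)-S(46t-2t'), & \beta_1 = S(44t)-S(45t-t').
\end{array}
$$
By~(\ref{eq-add}),
$$\sigma_t(t+n)-\sigma_{t'}(t+n)
= \alpha_0 C(46n) + 2\alpha_1 S(46n) - 2\beta_0 C(45n) - 4\beta_1 S(45n).$$
So if we define integers $e_j = e_j(t)$ by
$$e_1 = 4\beta_0, \quad e_2 = 16\alpha_1-8\beta_1, \quad e_3 = 8\beta_1,
\quad e_4 = 8\alpha_0-7\beta_0, \quad e_5 = 3\beta_0,$$
then comparing coefficients gives
\begin{equation} \label{eq-reset}
\sum_{j=1}^5 e_j(t)\,k_j(n) = 8\sigma_t(t+n) - 8\sigma_{g(t)}(t+n).
\end{equation}
By~(\ref{eq-g}) we have $0 < 46t-2t' < 45t-t' \leq 44t-1$. Therefore
$$
\begin{array}{c}
0.41L \leq C(44t)-C(44t-1) \leq \beta_0 \leq \alpha_0 \leq 0.5L, \\
0.29L \leq S(44t)-S(44t-1) \leq \beta_1 \leq \alpha_1 \leq 0.36L,
\end{array}
$$
and so
\begin{equation} \label{eq-sizes}
L \leq e_1 \leq 2L, \quad 0 < e_2 \leq 4L, \quad 2L \leq e_3 \leq 3L,
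\quad 0 < e_4, e_5 \leq 1.5L.
\end{equation}

We can now write down the recurrence. Let $[a]_+ = \max(a,0)$.
For $t = q, q+1, \dots$ define
$$R(t) = 8\sigma_q(t) - \sum_{q \leq s<t} \ \sum_{j=1}^5 k_j(t-s)\,y_j(s),
\qquad G(t) = \sum_{q \leq s<t} y_3(s),$$
and (with all quantities evaluated at $t$)
\begin{equation} \label{eq-rec}
\begin{array}{lll}
y_1 = [\,e_1-2R-4G\,]_+, & \quad & y_4 = [\,e_4+3(G+y_3-e_3)\,]_+, \\
y_2 = [\,e_2-2R\,]_+, & & y_5 = [\,e_5+G+y_3-e_3\,]_+. \\
y_3 = [\,e_3-2R\,]_+, & &
\end{array}
\end{equation}
The first three signals are triggered by the clock.
The last two would disturb the clock at once,
since $k_4(0)$ and $k_5(0)$ are not zero,
so they are triggered by the third signal instead.
This contaminates them with the running total $G$,
and the term $-4G$ in $y_1$ is there to cancel the contamination.

\begin{theorem} \label{thm-clock}
$R(t) = 0$ if $t$ is an event time, and $R(t) \geq 1$ otherwise.
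\end{theorem}

\begin{proof}
We prove the following statement by induction on $t$.
If $s$ is the first event time with $s \geq t$, then $R(t) = 8\sigma_s(t)$;
if $t<s$ then all five $y_j(t)$ vanish; and if $t=s$ then
\begin{equation} \label{eq-event}
(y_1,\dots,y_5) = (e_1-4G,\ e_2,\ e_3,\ e_4+3G,\ e_5+G).
\end{equation}
In view of~(\ref{eq-clock}), this gives the theorem.

Suppose the statement holds before time $t$.
By~(\ref{eq-krel}), the terms involving $G$ in~(\ref{eq-event})
make no net contribution to $\sum_j y_j k_j$.
So by~(\ref{eq-reset}), each event time $s_i<t$
subtracts $8\sigma_{s_i}(t)-8\sigma_{s_{i+1}}(t)$ from $R(t)$.
The sum telescopes, leaving $R(t) = 8\sigma_s(t)$.
Also, by~(\ref{eq-sizes}),
$$0 \leq G(t) \leq 3L(\eta^{-44}+\eta^{-88}+\cdots) < 0.1L.$$

If $t<s$, then $2R \geq 16L/3 > 4L$, so $y_1=y_2=y_3=0$.
Then $G+y_3-e_3 < -1.9L$, so $y_4=y_5=0$ as well.

If $t=s$, then $R=0$. Since $e_1 > 4G$ and all the $e_j$ are positive,
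(\ref{eq-rec}) reduces to~(\ref{eq-event}).
\end{proof}

\section{From tropical to rational} \label{sec-rational}

As written, the recurrence~(\ref{eq-rec}) refers to its entire past.
In fact 27 integers carry all the information it needs.

Let $\W$ be the lattice of rank 4 spanned by the sequences
$C(46n)$, $S(46n)$, $C(45n)$, $S(45n)$. It contains $k_1,\dots,k_5$.
By~(\ref{eq-add}), the shift $W(n) \mapsto W(n+1)$ and its inverse
both preserve $\W$.

To keep track of the $e_j(t)$, divide time into {\it periods\/} of length $p$,
writing $t = q+p\ell+i$ with $0 \leq i<p$.
Each of the numbers $44t$, $46t-2g(t)$, and $45t-g(t)$
equals $\nu p \ell$ plus an integer,
where this integer and $\nu$ depend only on $i$,
and $\nu$ is one of the eleven numbers $44$, $46-2\kappa$, $45-\kappa$.
In each case $\nu p$ is an integer.
During period $\ell$, let $\Phi \in \Z^{22}$
list the eleven pairs $(C(\nu p\ell), S(\nu p\ell))$.
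By~(\ref{eq-add}), $C(44t)$ and the $e_j(t)$ are integer linear forms in $\Phi$,
with coefficients depending only on $i$,
and from one period to the next $\Phi$ is multiplied
by a fixed integer matrix of determinant 1.

A {\it state\/} is a vector
$\xi = (W,G,\Phi)$ in $\W \oplus \Z \oplus \Z^{22} = \Z^{27}$.
Regarding $C(44t)$ and the $e_j$ as linear forms in $\Phi$,
we get for each $i$ the following linear forms on states:
$$
\begin{array}{lll}
R = W(0)+8C(44t), & \quad & T_3 = e_3-2R, \\
T_1 = e_1-2R-4G, & & T_4 = e_4+3(G-e_3), \\
T_2 = e_2-2R, & & T_5 = e_5+G-e_3.
\end{array}
$$
Put $d_3 = (k_3,-1,0)$, and $d_j = (k_j,0,0)$ for $j \neq 3$.
{\it Round\/} $t$ consists of the five steps
\begin{equation} \label{eq-tropstep}
\xi \mapsto \xi - [\,T_j(\xi)\,]_+\, d_j \qquad (j=1,2,3,4,5 \mbox{ in order}),
\end{equation}
followed by a linear step in $GL_{27}(\Z)$
that shifts $W$ and, at the end of a period, updates $\Phi$.
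We begin round $q$ in the state $\omega$ that has
$W(n) = 8C(46n+44q)-16C(45n+44q)$, $G=0$, and $\ell=0$.

By~(\ref{eq-krel}), the first three steps of a round do not change $R$,
and only the third step changes $G$.
So by induction on $t$, round $t$ begins with $G = G(t)$ and
$$W(n) = 8\sigma_q(t+n) - 8C(44(t+n))
- \sum_{q \leq s<t} \ \sum_{j=1}^5 k_j(t+n-s)\,y_j(s),$$
the form $R$ then has the value $R(t)$,
and step $j$ subtracts $y_j(t)\,d_j$.
We also see from~(\ref{eq-krel}) that
\begin{equation} \label{eq-orth}
T_j(d_j) = 0 \qquad (1 \leq j \leq 5).
\end{equation}

Now replace the 27 coordinates by variables $x_1,\dots,x_{27}$.
A linear form $\varphi$ becomes a Laurent monomial $x^\varphi$,
with the coefficients of $\varphi$ as its exponents,
and each linear step becomes the corresponding monomial change of variables.
Step~(\ref{eq-tropstep}) becomes the map that takes $x^\varphi$ to
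\begin{equation} \label{eq-ratstep}
x^\varphi \, (1+x^{-T_j})^{\varphi(d_j)}
\end{equation}
for every $\varphi$.
(Maps of this shape are the mutations of~\cite{ACGK}.)
Start from the values $x_m = X_m u^{\omega_m}$,
where $X_1,\dots,X_{27}$ and $u$ are indeterminates.
Let $\varepsilon(t)$ be 1 if $t \equiv h$ mod $q$ and 0 otherwise,
and let $Z(t)$ be the value of
$$x^R \, u^{-\varepsilon(t)}$$
at the beginning of round $t$.
We write $\ord$ for the order of vanishing at $u=0$;
for a Laurent polynomial, this is the lowest exponent of $u$ that occurs.

\begin{theorem} \label{thm-order}
Each $Z(t)$ is a positive Laurent polynomial in $X_1,\dots,X_{27},u$,
and $\ord Z(t) \geq -1$.
Equality holds for some $t$ if and only if the machine halts.
\end{theorem}

\begin{proof}
Let $Y_j(s)$ be the value of $x^{-T_j}$ at step $j$ of round $s$.
At any moment, the value of a monomial $x^\varphi$
is a Laurent monomial in the $X_m$ and $u$,
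times a product of powers of the factors $1+Y_j(s)$ introduced so far.
The exponent of $1+Y_j(s)$ is the value of $\varphi$
on the image of $d_j$ under the linear steps performed since its introduction.
After $n$ linear steps, this image has first component $k_j$ shifted by $n$,
second component $-\delta$, and third component 0,
where $\delta$ is 1 if $j=3$ and 0 otherwise.
The exponents that concern us are therefore
$$
\begin{array}{c|cccccc}
\varphi & R & -T_1 & -T_2 & -T_3 & -T_4 & -T_5 \\ \hline
\mbox{exponent} & k_j(n) & 2k_j(n)-4\delta & 2k_j(n) & 2k_j(n) & 3\delta & \delta
\end{array}
$$
For $n \geq 1$ they are all non-negative, by~(\ref{eq-kpos}).
For $n=0$ the only forms still to be evaluated in the round
are the $-T_m$ with $m>j$,
and their exponents are non-negative because $k_1(0)=k_2(0)=0$.

Thus each $Y_j(s)$, and each $Z(t)$, is a Laurent monomial
times a product of non-negative powers of earlier factors $1+Y$.
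By induction, all of them are positive Laurent polynomials.

In particular there is no cancellation in $1+Y$,
so $\ord(1+Y) = \min(0,\ord Y)$.
Hence when the variables undergo~(\ref{eq-ratstep}),
the vector $(\ord x_1,\dots,\ord x_{27})$ undergoes~(\ref{eq-tropstep}).
This vector starts at $\omega$, so
$$\ord Z(t) = R(t)-\varepsilon(t).$$
By Theorem~\ref{thm-clock}, this is at least $-1$,
with equality exactly when $t$ is an event time congruent to $h$ mod $q$.
\end{proof}

\section{Clearing denominators} \label{sec-lift}

The rounds of section~\ref{sec-rational} are not yet exchanges,
and although $Z(t)$ is a Laurent polynomial,
the individual $x_m$ need not be.
We deal with these two defects in turn.

Call $x_m \mapsto P/x_m$ a {\it signed exchange\/}
if $P$ is a Laurent monomial, or a sum of two Laurent monomials,
in the other variables.
Taking $P=1$ inverts $x_m$,
and an inversion followed by a signed exchange multiplies $x_m$ by $P$.
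Since $GL_{27}(\Z)$ is generated by sign changes and elementary matrices,
every linear step is a composition of signed exchanges.
So is~(\ref{eq-ratstep}). Indeed, after a change of basis
$d_j$ is a positive integer multiple of the first basis vector.
Then by~(\ref{eq-orth}) the monomial $x^{-T_j}$ does not involve $x_1$,
and the step merely multiplies $x_1$ by $1+x^{-T_j}$ a certain number of times.

Introduce a variable $r = x_{28}$ and a variable $\tau$ that never changes,
and consider the following finite list of signed exchanges:

\medskip

(i) replace $r$ by $(1+\tau)/r$;

(ii) multiply $x_m$ by $r^{\omega_m}$, for $1 \leq m \leq 27$;

(iii) carry out the $p$ rounds of one period;

(iv) undo (ii), and then undo (i).

\medskip

\noindent
When the list is repeated, (iv) cancels the next (i) and (ii).
So the repeated list carries out all the rounds $t = q,q+1,\dots$,
with $X_m$ the initial value of $x_m$, and with
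\begin{equation} \label{eq-u}
u = (1+\tau)/r_0,
\end{equation}
where $r_0$ is the initial value of $r$.
During every round the variable $r$ holds the value $u$.
Hence $Z(t)$ is the value of a Laurent monomial in $x_1,\dots,x_{28}$,
and this monomial depends only on $t$ mod $p$.

\begin{lemma} \label{lem-lift}
Given a finite list of signed exchanges of $x_1,\dots,x_N$,
possibly involving a further variable $\tau$ that never changes,
one can construct a positive binomial exchange cycle
in variables $a_1,b_1,\dots,a_N,b_N,v,w,\tau$
under which the ratios $x_m = a_m/b_m$ undergo the given list, over and over.
\end{lemma}

\begin{proof}
Consider one signed exchange $x_m \mapsto P/x_m$.
Substituting $x_j = a_j/b_j$, we can write $P = P^+/P^-$,
where $P^-$ is a monomial, $P^+$ is a monomial or a sum of two monomials,
and neither involves $a_m$ or $b_m$.
Perform the three exchanges
\begin{equation} \label{eq-three}
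a_m \mapsto \frac{wP^+}{a_m}, \qquad
b_m \mapsto \frac{wP^-}{b_m}, \qquad
v \mapsto \frac{w^2 \prod_j a_j b_j}{v},
\end{equation}
and then let $v$ and $w$ trade names.
The ratio $a_m/b_m$ has become $P/x_m$, as required.
Do this for each signed exchange in the list.
If the names have been traded an odd number of times,
perform the third exchange of~(\ref{eq-three}) once more
and trade them again.
This defines a binomial exchange cycle.

We claim that after each trade of names,
all the variables and all the quotients $w/v$, $w/a_j$, $w/b_j$
are positive Laurent polynomials in the initial values.
This is true at the outset, when they are Laurent monomials.
If it is true before~(\ref{eq-three}), then the new values
$(w/a_m)P^+$ and $(w/b_m)P^-$ are positive Laurent polynomials.
The new value of $v$, which is about to be called $w$, equals
$$(w/v) \cdot w \cdot \prod_j a_j b_j.$$
It is a positive Laurent polynomial,
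and it remains one when divided by $w$, by any $a_j$, or by any $b_j$.
This proves the claim, and with it the positivity of the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Lemma~\ref{lem-lift} to the list (i)--(iv).
Since $N=28$, we get a positive binomial cycle in 59 variables.
Add a sixtieth variable $z$, with initial value $z_0$.
At the beginning of round $t$, we have $Z(t) = Z^+/Z^-$,
where $Z^+$ and $Z^-$ are monomials in the current $a_j$ and $b_j$
that depend only on $t$ mod $p$.
At this point in each of the $p$ rounds, insert the four exchanges
\begin{equation} \label{eq-four}
z \mapsto \frac{Z^-}{z}, \quad
z \mapsto \frac{(1+\tau^3)Z^+}{z}, \quad
z \mapsto \frac{(1+\tau^3)Z^+}{z}, \quad
z \mapsto \frac{Z^-}{z}.
\end{equation}
They have no effect on the other variables,
and they give $z$ the successive values
$$Z^-/z_0, \qquad z_0(1+\tau^3)Z(t), \qquad Z^-/z_0, \qquad z_0.$$
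Every part of this construction can be carried out by an algorithm.

All the terms of the resulting cycle are positive Laurent polynomials,
except perhaps the terms $z_0(1+\tau^3)Z(t)$.
By Theorem~\ref{thm-order} we can write $Z(t) = \sum_{k \geq -1} Z_k u^k$,
where each $Z_k$ is zero or a positive Laurent polynomial in $X_1,\dots,X_{27}$.
Substituting~(\ref{eq-u}) and using~(\ref{eq-cubes}), we get
$$(1+\tau^3)Z(t) = r_0\,Z_{-1}\,(1-\tau+\tau^2)
+ \sum_{k \geq 0} r_0^{-k}\,Z_k\,(1+\tau)^k(1+\tau^3).$$
Here $X_1,\dots,X_{27},r_0$ are the initial ratios $a_m/b_m$,
so distinct Laurent monomials in them and $\tau$
are distinct Laurent monomials in the initial values of the cycle.
The right-hand side is always a Laurent polynomial, which proves (1).
It is positive if $Z_{-1} = 0$.
If $Z_{-1} \neq 0$ it is not,
because the coefficient of $r_0\tau$ is $-Z_{-1}$.
By Theorem~\ref{thm-order}, the latter case occurs for some $t$
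if and only if the machine halts. This proves (2).
\end{proof}

A small change gives the corresponding result for a single map.

\begin{theorem} \label{thm-map}
Consider birational maps $F$ in 62 variables
whose components are positive Laurent polynomials,
and all of whose iterates $F \circ \cdots \circ F$
have Laurent polynomial components.
No algorithm decides, given such an $F$,
whether the components of all its iterates are positive.
\end{theorem}

\begin{proof}
Add two variables $\lambda$ and $\mu$ to the cycle just constructed,
and after the second exchange in each copy of~(\ref{eq-four})
insert the birational step $\mu \mapsto \lambda\mu+z$.
Let $F$ be the map given by one pass through the cycle.
The $\mu$-component of the $n$th iterate of $F$ is
$$\lambda^{np}\mu
+ \sum_{i=0}^{np-1} \lambda^{np-1-i}\, z_0(1+\tau^3)Z(q+i),$$
and the other components are positive Laurent polynomials.
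The summands involve different powers of $\lambda$, so they cannot cancel.
Hence all the iterates are Laurent,
and they are all positive if and only if the machine never halts.
Finally, $F$ itself is positive.
For the first step of the machine cannot lower a counter,
so $s_1 \geq 7q = q+p$,
and the only event time in the first period is $s_0 = q$,
which is not congruent to $h$.
\end{proof}

\section{Further directions} \label{sec-further}

\subsection{Exchange polynomials without monomial factors}

Lemma~\ref{lem-lift} depends on exchange polynomials that are divisible by $w$.
Such polynomials do not occur in cluster algebras,
and they are excluded by the hypotheses of the Caterpillar Lemma of~\cite{FZ}.
So Theorem~\ref{thm-main} has no bearing
on the conjecture made in that article,
and it leaves open whether positivity is decidable for Laurent cycles
in which every exchange polynomial is a sum of two coprime monomials.
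The difficulty in adapting our construction is that
each monomial exchange would have to become a binomial one,
bringing with it a new factor that must later be divided out.

\subsection{Irreducible binomials}

Every negative coefficient in this article comes
from the factorization of $1+\tau^3$.
Suppose that a binomial exchange cycle is Laurent,
and that each of its binomials is irreducible
once its monomial factor has been removed.
Must the cycle be positive?
An affirmative answer would include the positivity theorem of~\cite{LS},
since exchange binomials with principal coefficients are irreducible,
and any sequence of mutations followed by its reversal is an exchange cycle.
It would also show that the skew-symmetry of the exchange matrix
matters for positivity only because it guarantees Laurentness.

\subsection{Fewer variables}

The number 60 is surely not the smallest possible,
and it would be interesting to know where undecidability begins.
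In particular, is positivity decidable for Laurent cycles
in three variables, the setting of the Markoff polynomials?
One can also ask about the cycles that come from a single recurrence
$x_{n+d}\,x_n = P(x_{n+1},\dots,x_{n+d-1})$, as in~\cite{ACH}.
Our construction treats the variables $r$ and $z$
quite differently from the others,
so it does not produce recurrences of this kind.

\end{document}
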